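\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\title{Generating Functions for the Nonholonomic Hamilton--Jacobi Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
The nonholonomic Hamilton--Jacobi theorem of Ohsawa and Bloch has no generating function. Its unknown is a one-form $\gamma$ such that $d\gamma$ vanishes on the constraint distribution. We decide whether generating functions exist for generic constraints of every rank $r\ge2$ in every dimension $n>r$. Let $N=r(r-1)/2$. If $n\le N$, then locally $\gamma=dW$, the motions carried by a solution minimize the action, and Jacobi's formulas hold for complete solutions. If $n\ge N+2$, then near each point of an open dense set the one-forms in question correspond bijectively to $n-N$ arbitrary functions, and fewer do not suffice. If $n=N+1$, generic analytic constraints admit no generating functions. The bound $n\le N$ is optimal: beyond it, every analytic distribution admits non-closed solutions. The same is true of every smooth distribution when $n\ge N+2$, but not when $n=N+1$ and $r\ge6$.
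\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Nonholonomic Hamilton--Jacobi Theorem}
Consider a mechanical system on a connected manifold $Q$, with Hamiltonian $H$, a completely nonholonomic (bracket-generating) distribution $\D\subset TQ$, and constrained momentum space $\M\subset T^*Q$. Ohsawa and Bloch \cite[Theorem~3.1]{OB}, refining \cite{ILM}, study one-forms $\gamma:Q\to\M$ that satisfy
\begin{equation}\label{eq:side}
d\gamma|_{\D\times\D}=0 .
\end{equation}
They prove that the image of such a form is invariant under the nonholonomic flow exactly when
\begin{equation}\label{eq:HJ}
H\circ\gamma=E
\end{equation}
for a constant $E$. We call a one-form with values in $\M$ that satisfies \eqref{eq:side} and \eqref{eq:HJ} a \emph{solution}.

In the absence of constraints, \eqref{eq:side} is solved once and for all by $\gamma=dW$. The function $W$ then supplies the link with the action integral and Jacobi's method of integration. With constraints, \eqref{eq:side} is a system of partial differential equations, which is handled in \cite{OB} by an ansatz for each example. Table~1 of that paper records that the nonholonomic theory has no generating function.

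\subsection{Related Work}
De Le\'on, Marrero and Mart\'in de Diego \cite{LMM} extended the theorem to skew-symmetric algebroids. Cari\~nena et al.\ \cite{CGM} characterized invariant sections without assuming \eqref{eq:side}, and studied complete solutions. Reduction is treated in \cite{EJLS}, and the relation with the nonholonomic bracket in \cite{LLLM}. Closest to our question is the work of Ohsawa, Fernandez, Bloch and Zenkov \cite{OFBZ}, who construct solutions from a function on the shape space of certain Hamiltonizable Chaplygin systems. Their construction requires a symmetry and a reducing multiplier, and it produces particular solutions.

Outside mechanics, it is known from Rumin's work \cite{Ru} that \eqref{eq:side} forces $d\gamma=0$ on contact manifolds of dimension at least five. The reason is a pointwise algebraic one. It extends to other distributions of rank $r$, but only if there are at most $(r-1)(r-2)/6$ constraints (Remark~\ref{rem:pointwise}).

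\subsection{Main Results}
Let $n=\dim Q$ and $N=r(r-1)/2$. Theorem~\ref{thm:main} treats generic constraints for all $2\le r<n$. For $n\le N$, that is, for fewer than $(r-1)(r-2)/2$ constraints, it restores the generating function and adds two equivalent conditions to the theorem of \cite{OB}. For $n\ge N+2$ it removes the condition \eqref{eq:side}, locally on an open dense set, by expressing $\gamma$ through $n-N$ free functions. For $n=N+1$ and analytic constraints it shows that no such expression exists. Theorem~\ref{thm:sharp} shows that the bound $n\le N$ is optimal, and that smooth and analytic constraints behave differently when $n=N+1$.

The first two cases rest on one idea. A dimension count yields an operator identity that holds for generic constraints, and we differentiate this identity \emph{with respect to the constraints}. The count is the classical one behind Ore's condition. The inversion of generic underdetermined operators by differential operators goes back to Gromov \cite[\S2.3.8]{Gr}; the operator in \eqref{eq:side} is not generic in his sense, since it kills all exact forms. The passage from a right inverse to a free parametrization follows Stafford \cite{St}.

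\subsection{Outline of the Paper}
Section~\ref{sec:setup} sets up the equations of motion and defines generic constraints. Section~\ref{sec:main} contains the main theorem and its proof, and Section~\ref{sec:sharp} its optimality. Complete solutions and two examples are discussed in Section~\ref{sec:app}.

\section{Nonholonomic Systems and Their Constraints}\label{sec:setup}

\subsection{Equations of Motion}
All objects are smooth unless stated otherwise, and repeated indices are summed. The distribution $\D$ has rank $r$ and corank $k=n-r$, with $2\le r<n$. The Lagrangian $L:TQ\to\R$ is hyperregular with positive definite fiber Hessian; this includes the mechanical Lagrangians $L=\frac12g(v,v)-V(q)$. Set $\M=\mathbb{F}L(\D)$. A \emph{nonholonomic motion} is a curve in $\M$ with
\[
\dot q=\partial H/\partial p,\qquad \dot p+\partial H/\partial q\in\D^\circ,
\]
where $\D^\circ$ is the annihilator of $\D$. The covector $\dot p+\partial H/\partial q$ is the \emph{reaction force}. A one-form $\gamma:Q\to\M$ defines a section $X^\gamma=(\partial H/\partial p)\circ\gamma$ of $\D$. If $c$ is an integral curve of $X^\gamma$ and $p=\gamma\circ c$, the chain rule gives the well-known identity (cf.\ \cite{CGM})
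\begin{equation}\label{eq:reaction}
\dot p+\partial H/\partial q=i_{X^\gamma}d\gamma+d(H\circ\gamma).
\end{equation}

\begin{definition}
A \emph{generating operator with $m$ functions} on an open set $U$ is a linear differential operator $P$, from $\R^m$-valued functions to one-forms, such that a one-form on an open subset of $U$ satisfies \eqref{eq:side} if and only if it is locally of the form $PW$. We call $\D$ \emph{rigid} if $d$ is a generating operator, that is, if every locally defined one-form satisfying \eqref{eq:side} is closed.
\end{definition}

\subsection{The Side Condition in Coordinates}
Choose coordinates $q=(x^1,\dots,x^r,y^1,\dots,y^k)$ in which $\D^\circ$ and $\D$ have the frames
\begin{equation}\label{eq:graph}
\omega^s=dy^s-a^s_i(q)\,dx^i,\qquad e_i=\partial_{x^i}+a^s_i(q)\,\partial_{y^s}.
\end{equation}
We use the $e_i$ to identify $\D_q$ with $\R^r$, and write $\bar\xi$ for the restriction of a covector $\xi$ to $\D$. Define
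\[
A\gamma=A_a\gamma=d\gamma|_{\D\times\D},\qquad F^s=d\omega^s|_{\D\times\D},\qquad \beta_s(\gamma)=d\gamma(\,\cdot\,,\partial_{y^s})|_{\D}.
\]
We call $F=(F^s)$ the \emph{curvature}. Acting on the coordinate components of $\gamma$, the operator $A$ is an $N\times n$ matrix, and $Ad=0$. If $\gamma=\alpha_i\,dx^i+\lambda_s\omega^s$, then
\begin{equation}\label{eq:A}
(A\gamma)_{ij}=e_i\alpha_j-e_j\alpha_i+\lambda_sF^s_{ij}.
\end{equation}
Replacing $a$ by $a+tb$ adds $tb^s_i\partial_{y^s}$ to $e_i$. So for a fixed one-form $\gamma$, and with $b^s=b^s_i\,dx^i$,
\begin{equation}\label{eq:var}
\frac{d}{dt}\Big|_{t=0}A_{a+tb}\,\gamma=\beta_s(\gamma)\wedge b^s .
\end{equation}

\begin{lemma}\label{lem:beta}
If $A\gamma=0$, then $\beta_s(\gamma)\wedge F^s=0$. If moreover all $\beta_s(\gamma)$ vanish on an open set where $\D$ is completely nonholonomic, then $d\gamma=0$ there.
\end{lemma}

\begin{proof}
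We can write $d\gamma=\tilde\beta_s\wedge\omega^s$, and then $\tilde\beta_s|_\D=\beta_s(\gamma)$. Apply $d$ and restrict to $\D$ to get the first claim. In the second, $i_vd\gamma=0$ for every section $v$ of $\D$. The vector fields that annihilate a closed form are closed under the Lie bracket, so $d\gamma=0$.
\end{proof}

Note that $\D$ is completely nonholonomic wherever $F^1,\dots,F^k$ are linearly independent.

\subsection{Generic Constraints}
A \emph{differential polynomial} is a real polynomial in the $q^\mu$ and finitely many of the symbols $\partial^Ia^s_i$, where $I$ is a multi-index.

\begin{definition}
Fix a nonzero differential polynomial $\Delta$. A point of $Q$ is \emph{general} if $\Delta\ne0$ at that point in some chart of the form \eqref{eq:graph}. The distribution $\D$ is \emph{generic} if its general points, which form an open set, are dense.
\end{definition}

Whatever $\Delta$ is, the generic distributions contain an open dense set in the Whitney $C^\infty$ topology. To see this, cover $Q$ by a locally finite family of compact subsets of charts. Over each chart, the jets of distributions that are not of the form \eqref{eq:graph}, or on which $\Delta$ vanishes, form a closed semialgebraic set of positive codimension. Transversality to Whitney stratifications of these sets over the compact pieces is an open dense condition, by Thom's theorem (see \cite[Part~I, \S1.3]{GM}). It makes their preimages nowhere dense.

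Let $K$ be the field of fractions of the differential polynomials, with the total derivatives $\partial_1,\dots,\partial_n$. Let $\cR=K[\partial_1,\dots,\partial_n]$ be the ring of differential operators over $K$, which is a domain. We regard $A$ as a matrix over $\cR$. An identity between matrices over $\cR$ holds for every smooth $a$, on the open set where the denominators of their coefficients do not vanish.

The \emph{linearization} of $w\in K$ is the row of operators $w'$ given by $w'b=\frac{d}{dt}\big|_{t=0}w(a+tb)$. The \emph{symbol} $\sigma_C(\xi)$ of a nonzero operator matrix $C$ consists of the terms of the highest order occurring in $C$, with $\partial_\mu$ replaced by $\xi_\mu$. A dagger denotes the formal adjoint.

\section{Nonholonomic Hamilton--Jacobi Theorem with Generating Functions}\label{sec:main}

\begin{theorem}\label{thm:main}
Consider a nonholonomic system as in Section~\ref{sec:setup}, with $Q$ connected, and let $N=r(r-1)/2$. For a one-form $\gamma$ with values in $\M$ that satisfies \eqref{eq:side}, consider the statements:
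\begin{enumerate}
\item[(i)] For every integral curve $c$ of $X^\gamma$, the curve $\gamma\circ c$ is a nonholonomic motion.
\item[(ii)] $H\circ\gamma=E$ for a constant $E$.
\item[(iii)] Statement {\rm(i)} holds, and all these motions have zero reaction force.
\item[(iv)] Every integral curve $c:[t_0,t_1]\to Q$ of $X^\gamma$ minimizes $\int_{t_0}^{t_1}L\,dt$ among all curves, constrained or not, that are homotopic to $c$ with fixed endpoints.
\end{enumerate}
There is a nonzero differential polynomial $\Delta$, depending only on $r$ and $n$, for which the following hold.
\begin{enumerate}
\item[(a)] If $n\le N$, every generic $\D$ is rigid, so that locally $\gamma=dW$. For every rigid $\D$, statements {\rm(i)--(iv)} are equivalent.
\item[(b)] If $n\ge N+2$, there are matrices $P$ and $T$ over $\cR$ such that, on every small connected neighborhood $U$ of a general point, $W\mapsto PW$ is a bijection from $C^\infty(U,\R^{n-N})$ onto the one-forms on $U$ satisfying \eqref{eq:side}, with inverse $T$. If $\gamma=PW$ takes values in $\M$, then {\rm(i)} and {\rm(ii)} are equivalent on $U$. No generating operator on $U$ has fewer than $n-N$ functions.
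\item[(c)] If $n=N+1$ and $\D$ is generic and real analytic, there is no generating operator on any nonempty open set, with any number of functions.
\end{enumerate}
\end{theorem}

We need four lemmas. The first is the dimension count.

\begin{lemma}\label{lem:count}
Let $M$ be a $p\times p'$ matrix over $\cR$ with $p>p'$. The symbols of the nonzero rows $C$ with $CM=0$ span a subspace of $K(\xi)^p$ of dimension at least $p-p'$. By taking adjoints, every matrix with more columns than rows annihilates a nonzero column. The same holds over any differential extension field of $K$.
\end{lemma}

\begin{proof}
Let $Z_\ell$ be the $K$-space of rows $C$ of order at most $\ell$ with $CM=0$. The coefficients of $CM$ are $K$-linear in those of $C$. If $M$ has order at most $m$, it follows that
\[
\dim Z_\ell\ge p\binom{n+\ell}{n}-p'\binom{n+\ell+m}{n}.
\]
Let $t$ be the dimension of the span of the symbols, and choose $t$ coordinates that determine the vectors of this span. A row in $Z_\ell$ whose corresponding $t$ entries vanish must be zero, as one sees from its symbol. Hence $\dim Z_\ell\le t\binom{n+\ell}{n}$. Now let $\ell\to\infty$.
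\end{proof}

For $F\in(\Lambda^2\R^{r*})^k$ and a nonzero $\zeta\in\R^{r*}$, define
\[
\Psi_\zeta:\Lambda^2\R^r\to\R^k\oplus\ker\zeta,\qquad S\mapsto\big((\ip{F^s}{S})_s,\ i_\zeta S\big),
\]
and put $\cK_\zeta=\ker\Psi_\zeta$. Call $\zeta$ \emph{regular} if $\Psi_\zeta$ is onto. In that case $\dim\cK_\zeta=N-n+1$. The transpose of $\Psi_\zeta$ is then injective, so $\zeta\wedge\lambda_sF^s=0$ implies $\lambda=0$. In particular the $F^s$ are independent.

\begin{lemma}\label{lem:cycle}
If $n\le N+1$, there is a nonzero polynomial $\delta$ such that the regular covectors are dense whenever $\delta(F)\ne0$. If $n\le N$, it can be chosen so that $\delta(F)\neq0$ also implies the following: a covector $\beta$ with $i_\beta\cK_\zeta=0$ for all regular $\zeta$ is zero.
\end{lemma}

\begin{proof}
We have $k\le N-(r-1)$. Take for the $F^s$ distinct forms $dx^i\wedge dx^j$, $i<j$, such that $\{i,j\}$ is not an edge of the path $1,2,\dots,r$. They annihilate the bivectors $e_i\wedge e_{i+1}$. If no component of $\zeta$ is zero, the contractions of these bivectors with $\zeta$ span $\ker\zeta$, so $\zeta$ is regular. Regularity is a Zariski open condition on $(F,\zeta)$, and the first claim follows.

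If $n\le N$, then $r\ge4$ and we can avoid the edge $\{1,r\}$ as well. With indices modulo $r$, put
\[
S_\zeta=\sum_{i}\frac{e_i\wedge e_{i+1}}{\zeta_i\zeta_{i+1}},\qquad\text{so that}\qquad
i_\beta S_\zeta=\sum_i\Big(\frac{\beta_{i-1}}{\zeta_{i-1}}-\frac{\beta_{i+1}}{\zeta_{i+1}}\Big)\frac{e_i}{\zeta_i}.
\]
Thus $S_\zeta\in\cK_\zeta$. For $\zeta'=(1,\dots,1)$ and $\zeta''=(1,2,\dots,r)$, the equations $i_\beta S_{\zeta'}=i_\beta S_{\zeta''}=0$ force $\beta=0$. By Cramer's rule, $\cK_{\zeta'}$ and $\cK_{\zeta''}$ have bases that depend rationally on $F$ in a Zariski neighborhood of this example. So on a nonempty Zariski open set, $\zeta'$ and $\zeta''$ are regular and only $\beta=0$ annihilates both kernels.
\end{proof}

\begin{lemma}\label{lem:symbol}
Let $P_0$ be a column of operators with $AP_0=0$ and $dP_0\ne0$, and let $\sigma$ be the symbol of $dP_0$. If $\bar\xi\ne0$, then $\sigma(\xi)=\xi\wedge\lambda_s\omega^s$ for some $\lambda$. The part of $f\mapsto\beta_s(P_0f)$ of the same order as $dP_0$ has the value $\lambda_s\bar\xi$ at $\xi$. This holds both over $K(\xi)$ and pointwise for smooth coefficients.
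\end{lemma}

\begin{proof}
From $d^2=0$ we get $\xi\wedge\sigma=0$, so $\sigma=\xi\wedge\eta$. From $AP_0=0$ we get $\bar\xi\wedge\bar\eta=0$. After subtracting a multiple of $\xi$ from $\eta$, we have $\eta=\lambda_s\omega^s$. Finally, $\sigma(\,\cdot\,,\partial_{y^s})|_\D=\lambda_s\bar\xi$.
\end{proof}

The last lemma is due to Stafford \cite{St} in the case of the Weyl algebras. We include a proof for our ring $\cR$.

\begin{lemma}\label{lem:stafford}
Let $M$ be a $p\times m$ matrix over $\cR$ with a right inverse, where $m\ge p+2$. Then $MG=(I_p\ \ 0)$ for some $G\in GL_m(\cR)$.
\end{lemma}

\begin{proof}
Let $(M_1,\dots,M_m)$ be the first row of $M$. Adjoin new differential indeterminates $u_1,u_2$ to $K$, and put $\tilde M_j=M_j+M_m\circ u_j$ for $j=1,2$. By Lemma~\ref{lem:count}, the row $(\tilde M_1,\tilde M_2)$ annihilates a nonzero column of operators. Apply this column to a polynomial in $q$ that it does not kill. We obtain elements $w_1,w_2$ of the extended field, not both zero, with
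\[
\tilde M_1(w_1)+\tilde M_2(w_2)=0 .
\]
Say $w_1\ne0$. Linearizing with respect to $u_1$ gives the operator identity
\[
M_m\circ w_1+\tilde M_1w_1'+\tilde M_2w_2'=0 .
\]
Substitute polynomials in $q$ for $u_1,u_2$ in such a way that $w_1$ and the denominators remain nonzero. This is possible because a polynomial can have any finite jet at a point. We conclude that $M_m\in\tilde M_1\cR+\tilde M_2\cR$.

The entries $M_j$ generate $\cR$ as a right ideal. After the two column operations $M_j\mapsto\tilde M_j$, the first $m-1$ entries therefore already do. Further column operations make the last entry $1$, and then turn the row into $(1,0,\dots,0)$. The lower right $(p-1)\times(m-1)$ block now has a right inverse, so its columns can be used to clear the rest of the first column. Induction on $p$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part} (a). Let $A_1,\dots,A_n$ be the columns of $A$. The relation $Ad=0$ reads $A_\mu\partial_\mu=0$. Since $\cR$ is a domain, a row that annihilates $A_2,\dots,A_n$ also annihilates $A_1$. Lemma~\ref{lem:count} thus gives $N-n+1\ge1$ rows $C^j$ with
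\[
C^jA=0
\]
whose symbols are independent over $K(\xi)$. Let $\Delta$ be the product of $\delta(F)$, the denominators in the $C^j$, and the numerator of one nonzero coefficient of a maximal minor of the matrix of their symbols. The curvature at a point can take any value, so $\Delta\ne0$.

Let $q$ be a general point, and regard $S^j(\xi)=\sigma_{C^j}(q,\xi)$ as a bivector. In the identity $C^jA=0$, take the terms of highest order in $\lambda$ and in $\alpha$ separately, using \eqref{eq:A}. They give $\ip{F^s}{S^j(\xi)}=0$ and $i_{\bar\xi}S^j(\xi)=0$. Comparing dimensions, we see that the $S^j(\xi)$ form a basis of $\cK_{\bar\xi}$ for a dense set of $\xi$.

Now let $A_a\gamma=0$ near $q$. For any smooth $b$ and small $t$, we have $C^j_{a+tb}A_{a+tb}\gamma=0$ near $q$. Differentiate at $t=0$. The term containing the derivative of $C^j$ vanishes because $A_a\gamma=0$, and \eqref{eq:var} leaves
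\[
C^j_a\big(\beta_s(\gamma)\wedge b^s\big)=0\qquad\text{for all }b .
\]
The left side is a linear differential operator in $b$, so its highest-order part vanishes. This means that $i_{\beta_s(\gamma)}S^j(\xi)=0$ at $q$, for all $s$, $j$ and $\xi$. By continuity, $\beta_s(\gamma)$ annihilates $\cK_\zeta$ for every regular $\zeta$, and Lemma~\ref{lem:cycle} gives $\beta_s(\gamma)=0$ at $q$. By Lemma~\ref{lem:beta}, $d\gamma=0$ at all general points of the domain of $\gamma$. These are dense, so $\D$ is rigid.

Next let $\D$ be any rigid distribution. If $df\in\D^\circ$, then $f\,dh$ satisfies \eqref{eq:side} for every function $h$. Hence $df\wedge dh=0$ for all $h$, and $df=0$. Since $d\gamma=0$, the right side of \eqref{eq:reaction} is $d(H\circ\gamma)$. It lies in $\D^\circ$ everywhere only if it vanishes, so (i), (ii) and (iii) are equivalent. If (ii) holds, then $L(q,v)\ge\gamma(v)-E$, with equality at $v=X^\gamma(q)$. The integral of the closed form $\gamma$ depends only on the homotopy class of the curve, and (iv) follows. Conversely, minimizers satisfy the Euler--Lagrange equations, so (iv) implies (iii).

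\smallskip
\emph{Part} (b). Since $n-1>N$, Lemma~\ref{lem:count} gives a nonzero column $P_0$ over $\cR$ with $AP_0=0$ and with last entry zero. The operators $\partial_n(P_0)_\mu$ are components of $dP_0$, so $dP_0\ne0$. Let $\lambda\ne0$ be as in Lemma~\ref{lem:symbol}.

We claim that the covectors $\beta_s(P_0f)$, for $1\le s\le k$ and $f\in\R[q]$, span the dual of $K^r$. Suppose that $v\in K^r$ is killed by all of them. Then each operator $f\mapsto\beta_s(P_0f)(v)$ kills all polynomials, and so is zero. Hence $\lambda_s\bar\xi(v)=0$ in $K(\xi)$ for all $s$. This gives $v=0$ and proves the claim.

Choose one-forms $\gamma_j=P_0f_j$ and indices $s_j$ such that the covectors $\beta^j=\beta_{s_j}(\gamma_j)$, $1\le j\le r$, are a basis. The equation $A\gamma_j=0$ holds identically in $a$. Linearizing it and using \eqref{eq:var}, we get
\[
A(\gamma_j'b)=-\beta_s(\gamma_j)\wedge b^s .
\]
Any two-form $\phi$ on $\D$ can be written as $\sum_j\beta^j\wedge\eta_j$, with $\eta_j$ depending $K$-linearly on $\phi$. Let $b_{(j)}$ be the variation with $b^{s_j}=\eta_j$ and all other $b^s$ equal to zero. Then $\phi\mapsto-\sum_j\gamma_j'b_{(j)}$ is a right inverse of $A$ over $\cR$.

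By Lemma~\ref{lem:stafford}, $AG=(I_N\ \ 0)$ with $G$ invertible. Write $G=(R\ \ P)$, where $P$ has $n-N$ columns. The first $N$ rows of $G^{-1}$ form $A$; call the remaining block $T$. Then
\[
AP=0,\qquad TP=I,\qquad RA+PT=I .
\]
These identities give the asserted bijection wherever the denominators of $R$, $P$ and $T$ are nonzero. Let $\Delta$ be the product of these denominators and a nonzero determinant of $n$ iterated brackets of the $e_i$. Such a determinant exists because there are completely nonholonomic distributions of every rank $r\ge2$. Then $\D$ is completely nonholonomic on $U$. By \eqref{eq:reaction} and \eqref{eq:side}, statement (i) means $d(H\circ\gamma)\in\D^\circ$, which is equivalent to (ii), as in \cite{OB}.

If $\tilde P$ is a generating operator with $m$ functions, then $T\tilde P$ is surjective on germs at a point of $U$. If its order is $\ell_0$, counting $\ell$-jets gives $m\binom{n+\ell+\ell_0}{n}\ge(n-N)\binom{n+\ell}{n}$ for all $\ell$. Hence $m\ge n-N$.

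\smallskip
\emph{Part} (c). Take $\Delta=\delta(F)$. Let $P_0$ be a column of a generating operator, restricted to an open set of general points, and suppose that $dP_0\ne0$. Lemma~\ref{lem:beta} gives $\beta_s(P_0f)\wedge F^s=0$ for all $f$. By Lemma~\ref{lem:symbol}, it follows that $\bar\xi\wedge\lambda_sF^s=0$, and so $\lambda=0$ whenever $\bar\xi$ is regular. Thus the symbol of $dP_0$ vanishes, which is absurd. The generating operator therefore produces only closed forms, and $\D$ is rigid on this open set. This contradicts Theorem~\ref{thm:sharp}(b) below, whose proof is independent of the present one.
\end{proof}

\begin{remark}\label{rem:pointwise}
Lemma~\ref{lem:beta} contains the pointwise argument mentioned in the introduction. If the linear map $(\beta_s)\mapsto\beta_s\wedge F^s$ is injective on a dense set of points, then $\D$ is rigid. For a single constraint $\omega$, injectivity means $\omega\wedge d\omega\wedge d\omega\ne0$. In general it requires $kr\le\binom r3$, that is, $k\le(r-1)(r-2)/6$.

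No criterion based on the value of the curvature can do better. Suppose that $\beta_s\wedge F^s=0$ for constant forms with $(\beta_s)\ne0$, and take $a$ linear in $x$ with $d\omega^s=F^s$. Then $\beta_s\wedge\omega^s$ is a nonzero closed two-form that vanishes on $\D$, so $\D$ is not rigid. Thus genericity cannot be dropped from part (a), and for $k>(r-1)(r-2)/6$ it must involve more than the value of $F$.
\end{remark}

\begin{remark}
Table~\ref{tab} summarizes Theorem~\ref{thm:main}. In the first row, the momentum constraint can be removed too. For a mechanical Lagrangian, $\M$ is the annihilator of the orthogonal complement $\D^\perp$, so $dW\in\M$ says that $W$ is a first integral of $\D^\perp$. The whole problem is then the scalar equation $H\circ dW=E$ for such a function.
\begin{table}[htbp]
\centering
\caption{Generating functions for generic constraints, with $N=r(r-1)/2$.}\label{tab}
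\begin{tabular}{|l|c|l|}
\hline
Dimension & Number of functions & Local form of $\gamma$\\
\hline
$n\le N$ & $1$ & $dW$, near every point\\
$n=N+1$, $\D$ analytic & no number suffices & no parametrization\\
$n\ge N+2$ & $n-N$ & $P(W_1,\dots,W_{n-N})$, near general points\\
\hline
\end{tabular}
\end{table}
\end{remark}

\section{Optimality of the Dimension Bound}\label{sec:sharp}

\subsection{Constraints That Are Not Rigid}
The next theorem makes no genericity assumption.

\begin{theorem}\label{thm:sharp}
Let $2\le r<n$.
\begin{enumerate}
\item[(a)] If $n\ge N+2$, no smooth distribution of rank $r$ is rigid.
\item[(b)] If $n=N+1$, no real analytic distribution of rank $r$ is rigid.
\item[(c)] If $n=N+1$ and $r\ge6$, there are rigid smooth distributions of rank $r$ on a ball in $\R^n$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of {\rm(a)} and {\rm(b)}]
(a) Let $\hat A$ consist of the first $n-1$ columns of $A$. Consider the equation $C\hat A^\dagger=0$ for a row $C$ of order at most $\ell$. At each point it is a homogeneous linear system for the values of the coefficients of $C$. For large $\ell$ it has more unknowns than equations, by the count in Lemma~\ref{lem:count}. Near a point where its rank is maximal, it has a nonzero smooth solution. Choose $f$ with compact support near that point and $C^\dagger f\ne0$. Then $\gamma=(C^\dagger f,0)$ satisfies \eqref{eq:side}. If $\gamma$ were closed, its components would be independent of $q^n$, contradicting the compactness of its support.

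(b) Let $K_0$ be the field of fractions of the analytic functions on a connected chart, and let $\cR_0=K_0[\partial_1,\dots,\partial_n]$. We use the Riquier--Janet existence theorem (see \cite[Chapter~VIII]{Ri}) in the following form. If a row $\Theta$ is not a left $\cR_0$-combination of the rows of $A$, then on some open subset there is an analytic $\gamma$ with $A\gamma=0$ and $\Theta\gamma\ne0$.

Suppose that $\D$ is rigid. Then the rows of $A$ generate the same left module as the rows of the operator $\gamma\mapsto d\gamma$. Right multiplication by the matrices of $d$ gives the Koszul resolution
\[
0\to\cR_0^{\binom nn}\to\cdots\to\cR_0^{\binom n2}\to\cR_0^n\to\cR_0\to K_0\to0
\]
of the left module $K_0$. Hence $\cR_0^N\xrightarrow{\;\cdot A\;}\cR_0^n\to\cR_0\to K_0\to0$ is exact. Over the skew field of fractions of $\cR_0$, the kernel of the first map has dimension $N-n+1=0$. This kernel is torsion-free, so it is zero. Thus $K_0$ has projective dimension at most two. But the Koszul resolution gives
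\[
\operatorname{Ext}^n_{\cR_0}(K_0,\cR_0)=\cR_0\Big/\sum_\mu\partial_\mu\cR_0\ne0,
\]
and $n\ge4$. This is a contradiction.
\end{proof}

\begin{remark}\label{rem:fail}
A failure of rigidity always shows up in a mechanical system. Suppose that $\gamma_0$ satisfies \eqref{eq:side} and $d\gamma_0\ne0$ at $q$. Put $\theta^1=dx^1+\varepsilon\gamma_0$, and $\theta^i=dx^i$ for $i>1$. For small $\varepsilon\ne0$, the forms $\theta^i,\omega^s$ are a coframe near $q$. Declare it orthonormal and take $V=0$. Then every $\gamma_\kappa=\kappa_i\theta^i$, $\kappa\in\R^r$, is a solution, and it is not closed if $\kappa_1\ne0$. Its reaction force is $\varepsilon\kappa_1\,i_{X^{\gamma_\kappa}}d\gamma_0$. If $\D$ is completely nonholonomic, Lemma~\ref{lem:beta} shows that this cannot vanish identically for all $\kappa$. So (i) and (ii) hold for some $\gamma_\kappa$ while (iii) and (iv) fail.
\end{remark}

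\subsection{Smooth Constraints in the Critical Dimension}
Part (c) is analogous to the examples of Nirenberg \cite{Ni} and of Jacobowitz and Treves \cite{JT} of homogeneous equations with only trivial solutions. We combine a category argument with approximate solutions of the adjoint equation, in the manner of H\"ormander \cite{Ho}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}{\rm(c)}]
\emph{Step 1: the curvature.} Let $\cK(F)\subset\Lambda^2\R^r$ be the annihilator of the $F^s$. Since $N-k=r-1$, we can choose $F_0$ so that $\cK(F_0)$ has the basis
\begin{gather*}
S_1=e_1\wedge e_2+e_4\wedge e_5+e_6\wedge e_7+\cdots,\qquad S_2=e_1\wedge e_4+e_2\wedge e_3+e_3\wedge e_{r-1},\\
e_r\wedge e_j\quad(3\le j\le r-1).
\end{gather*}
In $S_1$ we keep only the terms with both indices less than $r$. Define $M_\zeta:\cK(F)\to\R^r/\R e_r$ by $S\mapsto i_\zeta S$. For $F=F_0$ and $\zeta=dx^r$ it has the following properties.
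\begin{enumerate}
\item[(1)] The kernel of $M_\zeta$ has a basis $S_1,S_2$, and $i_\beta S_1=i_\beta S_2=0$ holds exactly for the multiples $\beta$ of $\zeta$.
\item[(2)] The map $\ker M_\zeta\to\operatorname{coker}M_\zeta$ induced by $M_\eta$ has the matrix $(\eta(v_{\mu\nu}))_{\mu,\nu=1,2}$. The vectors $v_{\mu\nu}$ span a four-dimensional space $\mathcal V$, and $\Lambda^2\mathcal V\cap\cK(F)=0$.
\end{enumerate}
Indeed, the cokernel is spanned by $e_1,e_2$, and the $v_{\mu\nu}$ are $e_1,\dots,e_4$ up to order and sign.

By (2), the map $\eta\mapsto M_\eta$ is transverse at $\zeta$ to the matrices of corank two, which have codimension four. Since $r-4\ge2$, the implicit function theorem gives, for all $F$ near $F_0$, two nonproportional covectors $\zeta$ near $dx^r$ that satisfy (1) and (2). These covectors and the bases $S_1,S_2$ can be taken continuous in $F$. Fix a ball $B$ and coefficients $a_0$ with constant curvature $F_0$. Let $\mathcal U$ be an open neighborhood of $a_0$ in $C^\infty(\bar B)$ so small that all this applies at every point, for every $a\in\mathcal U$.

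\smallskip
\emph{Step 2: approximate solutions.} Fix $a\in\mathcal U$, a point of $B$ taken as the origin, and one of the two covectors $\zeta$ there. Define the vector field $A^\dagger S$ by $\int\ip{A\gamma}{S}\,dq=\int\gamma(A^\dagger S)\,dq$ for compactly supported $\gamma$. It is divergence-free because $Ad=0$. If $S$ is a section of $\cK(F)$, it is tangent to $\D$ by \eqref{eq:A}. In a frame of $\cK(F)$, the operator $\mathcal L:S\mapsto A^\dagger S\bmod e_r$ is a square first-order system with symbol $-M_{\bar\xi}$.

Take the constant covector $\xi=\zeta_i\,dx^i+\lambda_s\omega^s(0)$. Conjugate $\ii h^2\mathcal L$ by $e^{\ii\xi\cdot q/h^2}$, substitute $q=hz$, and expand in $h$. The result is a series $L_0+hL_1+h^2L_2+\cdots$ of operators with polynomial coefficients in $z$. Here $L_0=M_\zeta$, and the block of $L_1$ from $\ker L_0$ to $\operatorname{coker}L_0$ has the entries
\[
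p_{\mu\nu}=-\ii\,v_{\mu\nu}\cdot\partial_z+\ell_{\mu\nu}(z),
\]
with real linear forms $\ell_{\mu\nu}$. We have $\xi(e_i(q))=\zeta_i+\lambda_s(a^s_i(q)-a^s_i(0))$. Therefore the real number $\ii[p_{\mu\nu},p_{\mu'\nu'}]$ equals $-\lambda_sF^s(v_{\mu\nu},v_{\mu'\nu'})$ plus a term independent of $\lambda$. By (2), the $F^s$ span $\Lambda^2\mathcal V^*$, so the six commutators can be prescribed by the choice of $\lambda$. With $\fa_\mu=p_{\mu1}+\ii p_{\mu2}$, we arrange that
\[
[\fa_1,\fa_2]=0,\qquad \big([\fa_\mu,\fa_\nu^\dagger]\big)=\begin{pmatrix}\sqrt2&\ii\\-\ii&\sqrt2\end{pmatrix}.
\]

This matrix is positive definite. Using a symplectic basis of the linear operators commuting with the $p_{\mu\nu}$, we complete $\fa_1,\fa_2$ to a system of $n$ annihilation operators. Their vacuum is a decaying Gaussian $\psi(z)$. The creation operators identify $\C[z]\psi$ with $\C[t_1,\dots,t_n]$ in such a way that $\psi=1$, $\fa_\mu^\dagger=t_\mu$, and
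\[
\fa_1=\sqrt2\,\partial_{t_1}+\ii\,\partial_{t_2},\qquad \fa_2=-\ii\,\partial_{t_1}+\sqrt2\,\partial_{t_2}.
\]
In the basis $S_1\pm\ii S_2$ of the kernel, the block of $L_1$ is $(u,\tilde u)\mapsto(\fa_\mu u+t_\mu\tilde u)_{\mu=1,2}$. It kills $(\psi,0)$.

The block is also surjective. To see this we may ignore $t_3,\dots,t_n$. For $m\ge0$, it maps pairs of homogeneous polynomials of degrees $(m+1,m-1)$ to pairs of degrees $(m,m)$, and both spaces have dimension $2m+2$. If $(u,\tilde u)$ is in the kernel of this map, then $u$ is killed by
\[
t_2\fa_1-t_1\fa_2=\ii(t_1\partial_{t_1}+t_2\partial_{t_2})+\sqrt2\,(t_2\partial_{t_1}-t_1\partial_{t_2}).
\]
In degree $m+1$ the eigenvalues of this operator lie in $\ii(m+1+\sqrt2\,\mathbb Z)$, so none is zero. Hence $u=\tilde u=0$, and the map is bijective.

We can now solve $(\sum h^jL_j)(\sum h^jw_j)=0$ with $w_0=(S_1+\ii S_2)\psi$ and with all components of the $w_j$ in $\C[z]\psi$. The cokernel part of the equation of order $h$ holds by the choice of $w_0$. At order $h^j$, $j\ge2$, we satisfy the cokernel part by adjusting the kernel part of $w_{j-1}$. In each case the rest of the equation is solved for $w_j$. The $e_r$-component of $A^\dagger S$ then vanishes to all orders too. Indeed, its leading coefficient times $\ii\zeta(e_r)\ne0$ would be the leading coefficient of the divergence.

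Truncate the series, and multiply by any cutoff $\chi$ equal to $1$ near the origin. For each prescribed $J$ we obtain complex bivector fields
\[
S_h=\chi(q)\,e^{\ii\xi\cdot q/h^2}\sum_{j\le J'}h^jw_j(q/h)\qquad\text{with}\qquad \sup|A^\dagger S_h|=O(h^J).
\]
Put $\rho_h=\chi\operatorname{Re}\big(e^{\ii\xi\cdot q/h^2}\psi(q/h)\big)$. If continuous two-forms $\phi_h$ on $\D$ converge uniformly to $\phi$, the Riemann--Lebesgue lemma gives
\begin{equation}\label{eq:limit}
h^{-n}\int\rho_h\ip{\phi_h}{S_h}\,dq\longrightarrow\tfrac12\|\psi\|_{L^2}^2\,\ip{\phi(0)}{S_1+\ii S_2}\qquad(h\to0).
\end{equation}

\smallskip
\emph{Step 3: category.} Let $U\subset B$ be a closed ball with rational center $q_0$ and rational radius, and let $m\ge1$ be an integer. Let $\Gamma$ be the set of $C^1$ one-forms on $U$ whose components, first derivatives, and Lipschitz constants of first derivatives are bounded by $m$. It is compact in $C^1$. So the set
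\[
\mathcal Z=\Big\{a\in\mathcal U:\ A_a\gamma=0\text{ and }\max_s|\beta_s(\gamma)(q_0)|\ge1/m\text{ for some }\gamma\in\Gamma\Big\}
\]
is closed in $\mathcal U$. Suppose that it has an interior point $a$.

Consider all triples consisting of one of the two choices of $\zeta$, an index $s$, and an index $i$. Assign to them distinct points of $U$ within a small distance $\varepsilon$ of $q_0$. Carry out Step~2 at these points, using cutoffs with disjoint supports in the interior of $U$. On the support belonging to a triple, let $b_h^s=\rho_h\,dx^i$ be the only nonzero component of $b_h$; elsewhere let $b_h=0$. A basic neighborhood of $a$ restricts only finitely many derivatives. Hence, for a fixed large $p$, we have $a+h^pb_h\in\mathcal Z$ for all small $h$. Let $\gamma_h\in\Gamma$ be corresponding one-forms. On each support only one value of $s$ is involved, so there is no term quadratic in $b_h$, and
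\[
0=A_a\gamma_h+h^p\rho_h\,\beta_s(\gamma_h)\wedge dx^i .
\]
Take $J>p+n$, pair with $S_h$, integrate, and divide by $h^{p+n}$. The first term tends to zero. Along a subsequence $\gamma_h\to\gamma\in\Gamma$, and \eqref{eq:limit} gives $\ip{\beta_s(\gamma)\wedge dx^i}{S_1+\ii S_2}=0$ at the point assigned to the triple.

Now let $\varepsilon\to0$ and pass to a subsequence again. We obtain $\gamma\in\Gamma$ with $\max_s|\beta_s(\gamma)(q_0)|\ge1/m$ such that each $\beta_s(\gamma)(q_0)$ annihilates $S_1$ and $S_2$, for both choices of $\zeta$. By (1), it is a multiple of two nonproportional covectors, and hence zero. This is a contradiction.

The countably many sets $\mathcal Z$ are thus nowhere dense, and by Baire's theorem some $a\in\mathcal U$ avoids them all. For this $a$, every smooth $\gamma$ with $A_a\gamma=0$ has $\beta_s(\gamma)=0$ at all rational points of its domain, and hence everywhere. By Lemma~\ref{lem:beta}, $\gamma$ is closed.
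\end{proof}

\section{Application to Integrating the Equations of Motion}\label{sec:app}

\subsection{Jacobi's Method}
In this section $L=\frac12g(v,v)-V$. A \emph{complete solution} on a ball $U\subset Q$ is a smooth family of solutions $\gamma_\kappa$, with $\kappa$ in an open subset of $\R^r$, such that $(q,\kappa)\mapsto\gamma_\kappa(q)$ is a local diffeomorphism into $\M$. Write $E(\kappa)=H\circ\gamma_\kappa$. The procedure of \cite{OB} leaves the $n$ equations $\dot q=X^{\gamma_\kappa}(q)$ to be solved. A generating function integrates $r$ of them.

\begin{corollary}\label{cor:jacobi}
Let $\D$ be rigid; for instance, let $\D$ be generic with $n\le N$.
\begin{enumerate}
\item[(a)] Every complete solution has the form $\gamma_\kappa=d_qW(q,\kappa)$, where $W$ is found by a quadrature. The integral curves of $X^{\gamma_\kappa}$ are exactly the curves tangent to $\D$ along which
\[
\frac{\partial W}{\partial\kappa_i}(q(t),\kappa)-t\,\frac{\partial E}{\partial\kappa_i}(\kappa)=\text{const},\qquad i=1,\dots,r .
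\]
\item[(b)] A complete solution exists near a point if and only if, near that point, $\D$ is the horizontal distribution of a Riemannian submersion on whose fibers $V$ is constant.
\end{enumerate}
\end{corollary}

\begin{proof}
Each $\gamma_\kappa$ is closed, so $W$ is obtained as a line integral from a fixed point. Put $\varphi^i=\partial W/\partial\kappa_i$. By completeness, the forms $d\varphi^i=\partial\gamma_\kappa/\partial\kappa_i$ are a frame of $\M=(\D^\perp)^\circ$, so they restrict to a coframe of $\D$. Differentiating $H\circ\gamma_\kappa=E(\kappa)$ gives $d\varphi^i(X^{\gamma_\kappa})=\partial E/\partial\kappa_i$. This proves (a).

For (b), fix $\kappa_0$ and put $\pi=\varphi(\,\cdot\,,\kappa_0)$. This is a submersion with $\ker T\pi=\D^\perp$; shrink $U$ so that its fibers are connected. Each $W(\,\cdot\,,\kappa)$ is constant on the fibers, so $\gamma_\kappa=\pi^*\bar\gamma_\kappa$. For $q$ in a fiber $\pi^{-1}(\bar q)$, the quadratic polynomials $\eta\mapsto H(\pi_q^*\eta)$ all take the value $E(\kappa)$ at $\bar\gamma_\kappa(\bar q)$. These covectors fill an open set, so the polynomials coincide. Hence $V$ and $g|_\D$ descend to the base. Conversely, if they descend, the classical Hamilton--Jacobi equation on the base has a local complete integral, and its pullback is a complete solution.
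\end{proof}

For rigid constraints, a complete solution therefore forces the dynamics to project locally onto a Hamiltonian system with $r$ degrees of freedom, which preserves its Liouville measure. No symmetry has been assumed. This gives, for such constraints, a link between the Hamilton--Jacobi method and measure preservation of the kind asked about in \cite[Section~5]{OB}.

\subsection{Examples}

\begin{example}[A gliding plate]
Let a rigid plate of mass $m$ move in space so that the velocity of its center of mass $x$ is orthogonal to its unit normal $\nu$. Let the potential $V$ be an affine function of $x$. Here $Q=\R^3\times SO(3)=\{(x,R)\}$ and $\omega=\nu\cdot dx$, so $n=6$ and $r=5$. Since $\omega\wedge d\omega\wedge d\omega\ne0$, the constraint is rigid by Remark~\ref{rem:pointwise}, and we can find all local solutions without an ansatz.

They have the form $dW$ with $W(x+t\nu,R)=W(x,R)$ for small $t$. Differentiating this relation shows that $\nabla_xW$ is constant along the line $x+t\nu$, and that
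\[
d_RW(x+t\nu,R)=d_RW(x,R)-t\,\nabla_xW\cdot d\nu .
\]
Substitute into $\frac1{2m}|\nabla_xW|^2+\frac12\|d_RW\|^2+V=E$. The coefficient of $t^2$ gives $\nabla_xW\cdot d\nu=0$. Since also $\nabla_xW\cdot\nu=0$, the function $W$ depends only on $R$. So if $V$ is constant, the solutions are exactly those of the free Euler top. Under gravity there are none.
\end{example}

\begin{example}[A ball rolling on a plane]
Here $n=5$ and $r=N=3$, which is in the range of Theorem~\ref{thm:main}(b). The two generating functions can be exhibited directly. Let $\rho^1,\rho^2,\rho^3$ be the right-invariant forms on $SO(3)$ with $d\rho^1=\rho^2\wedge\rho^3$ and cyclically. For a ball of unit radius the constraint forms are $\omega^1=dx-\rho^2$ and $\omega^2=dy+\rho^1$. Let $Y_1,Y_2,Y_3$ be the frame of $\D$ dual to the $\rho^i$. For $\gamma=W_i\rho^i+\lambda_s\omega^s$, condition \eqref{eq:side} reads
\[
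W_3=Y_2W_1-Y_1W_2,\qquad \lambda_1=Y_3W_1-Y_1W_3+W_2,\qquad \lambda_2=Y_3W_2-Y_2W_3-W_1 .
\]
Thus $W_1$ and $W_2$ are free, and they determine $\gamma$ through a second-order operator.
\end{example}

\section{Conclusion and Future Work}
For generic constraints, the existence of generating functions in the nonholonomic Hamilton--Jacobi theorem is governed by the integer $n-r(r-1)/2$. The following questions remain open.
\begin{itemize}
\item \emph{Exceptional points.} Part (a) of Theorem~\ref{thm:main} holds on all of $Q$, whereas part (b) is proved only near general points. We do not know whether it holds near every point for an open dense set of distributions.
\item \emph{Low ranks in the critical dimension.} Our construction of rigid smooth distributions with $n=N+1$ needs $r\ge6$. We do not know whether they exist for $(r,n)=(4,7)$ and $(5,11)$.
\item \emph{Separation of variables.} For $n\ge N+2$, the momentum constraint $PW\in\M$ remains to be imposed along with $H\circ PW=E$. It would be useful to know when these equations separate in the functions $W_j$.
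\end{itemize}

\end{document}
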